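# Galois distinction is detected by twists of half the rank: a proof of Nien's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E/F$ be a quadratic extension of $p$-adic fields. We prove that a unitary generic representation of $\mathrm{GL}_n(E)$ is $\mathrm{GL}_n(F)$-distinguished if and only if its gamma factors at $1/2$, twisted by the distinguished tempered representations of $\mathrm{GL}_{\lfloor n/2\rfloor}(E)$, all equal $1$. The supercuspidal case is Nien's conjecture, the relative form of Jacquet's local converse conjecture. The rank $\lfloor n/2\rfloor$ is optimal.

## 1. Introduction

Let $F$ be a finite extension of $\mathbb Q_p$ and $E/F$ a quadratic extension, with conjugation $x\mapsto\bar x$. Let $\psi$ be a nontrivial character of $E$ that is trivial on $F$. Put $G_n=\mathrm{GL}_n(E)$ and $H_n=\mathrm{GL}_n(F)$. An irreducible smooth complex representation $\pi$ of $G_n$ is *distinguished* if it has a nonzero $H_n$-invariant linear form. Write $\pi^*$ for the Galois conjugate of its contragredient.

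Let $\mathcal D_r$ be the set of distinguished tempered representations of $G_r$. We write
$$\gamma(\pi,\tau)=\gamma(\tfrac12,\pi\times\tau,\psi)$$
for the central value of the Rankin–Selberg gamma factor. The relative converse problem asks for which ranks $r$ the conditions $\gamma(\pi,\tau)=1$, $\tau\in\mathcal D_r$, force $\pi$ to be distinguished.

### Previous results

- For $n=2$, rank $1$ suffices. Hakim [Ha] proved this for unitary generic $\pi$, and Matringe [M1] for all generic $\pi$.
- For supercuspidal $\pi$, Ok [Ok] proved that rank $n-1$ suffices. Hakim and Offen [HO] lowered this to ranks $r\le n-2$, for $n\ge3$.
- Matringe and Offen [MO] obtained the bound $n-2$ for square-integrable $\pi$ not of the form $\mathrm{St}_2(\rho)$.
- Matringe [M3] obtained rank $n-1$ for all square-integrable $\pi$. He records Beuzart-Plessis's observation that this extends to tempered $\pi$.

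Nien conjectured that ranks $r\le\lfloor n/2\rfloor$ suffice for supercuspidal $\pi$ with central character trivial on $F^\times$; see [Lu, §1]. The question is also raised in [M3, §1]. Nien [Ni] proved the finite-field analogue, and there has been progress in depth zero (see [Lu, §1]). Luo [Lu] recently settled the case of simple supercuspidals, for $E/F$ unramified and $p$ odd. For $E=F\times F$ the statement becomes Jacquet's conjecture, proved by Chai [Ch] and by Jacquet and Liu [JL].

### New results

For an essentially square-integrable $\Delta$, let $e(\Delta)$ be the real number such that $|\det|^{-e(\Delta)}\Delta$ is unitary. Let $\Pi_n$ be the set of representations $\Delta_1\times\dots\times\Delta_k$ of $G_n$ with all $|e(\Delta_i)|<1/2$. These are irreducible and generic, and they include all unitary generic representations.

**Theorem A.** *Let $n\ge2$, $m=\lfloor n/2\rfloor$ and $\pi\in\Pi_n$. Then $\pi$ is distinguished if and only if $\gamma(\pi,\tau)=1$ for all $\tau\in\mathcal D_m$.*

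The "only if" part is in [MO]; the "if" part is new. There is no restriction on $p$ or on the ramification of $E/F$. A supercuspidal representation with central character trivial on $F^\times$ is unitary, so Theorem A contains Nien's conjecture. The equivalence fails if exponents $\pm1/2$ are allowed, as one sees from [MO, Example 3.8].

**Theorem B (sharpness).** *For every $n\ge2$ there is a tempered, non-distinguished $\pi\cong\pi^*$ of $G_n$, with central character trivial on $F^\times$, such that $\gamma(\pi,\tau)=1$ for all $\tau\in\mathcal D_r$ with $r<\lfloor n/2\rfloor$.*

**Corollary C.** *Let $n\ge 2$, and let $\pi\cong\pi^*$ be any irreducible generic representation of $G_n$. Then $\pi$ is distinguished if and only if $\epsilon(\frac12,\pi\times\Delta,\psi)=1$ for every distinguished square-integrable $\Delta$ of $G_r$ with $r\le n/2$.*

### Method

We start from the idea of [M1, §4], which builds on [Ha]. Integrating the Kirillov model over $F$-points gives a linear form $\ell$ that is invariant under the mirabolic subgroup. The functional equation at $1/2$ is used to make $\ell$ invariant under one more element, and hence under $H_n$. Divergent integrals are avoided by first proving identities for compactly supported functions.

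For $n=2m+1$, twists of rank $m$ show only that $\ell$ and a second form $\ell'$ have one Fourier coefficient in common. The new step is to move this equality to the unipotent radical of a parabolic subgroup of type $(1,2,\dots,2)$. That group has an extra $\mathrm{GL}_2(F)$-symmetry, which fixes $\ell'$. So $\ell$ and a translate of $\ell$ have the same generic coefficients along it. A decay estimate then excludes the degenerate coefficients.

The tools in §3 are local versions of Fourier expansion and root exchange [GRS], in the spirit of the stable integrals of [LM2]. The use of a Plancherel formula in Lemma 4.2 is Ok's idea.

## 2. Notation and quoted results

We write $|\cdot|=|\cdot|_E$, so that $|x|=|x|_F^2$ on $F$. Let $\mathcal O$ be the ring of integers of $E$ and $q$ the size of its residue field. The pairing $\psi(xy)$ puts $F$ and the additive quotient $E/F$ in duality. We give them dual measures; the resulting measure on $E$ is self-dual.

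Let $K_r=\mathrm{GL}_r(\mathcal O)$, and let $N_r$ be the upper unitriangular group, with character $\psi(u)=\psi(\sum u_{i,i+1})$. Let $\delta_r$ be the modulus character of the Borel subgroup of $G_r$, and $w_r$ the antidiagonal permutation matrix. For a function $f$ on $G_r$ put $\tilde f(g)=f(w_r\,{}^tg^{-1})$. For diagonal $t$ put $\sigma(t)=1+\max_i|\log|t_i||$.

We embed $G_r$ in the upper left corner of $G_n$. The mirabolic subgroup $P\subset H_n$ consists of the matrices with last row $(0,\dots,0,1)$. Groups act on Whittaker models $\mathcal W(\pi,\psi)$ by right translation, written $gW$.

Let $\mathcal C_r$ be the space of functions $\phi$ on $G_r$ that are right invariant under some compact open subgroup and satisfy
$$\phi(ug)=\psi(u)\phi(g),\qquad |\phi(tk)|\le C_d\,\delta_r(t)^{1/2}\sigma(t)^{-d}\quad\text{for all }d.$$
Here $u\in N_r(E)$, $t$ is diagonal and $k\in K_r$. By the Iwasawa decomposition, the integral
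$$J\phi=\int_{N_r(F)\backslash H_r}\phi(h)\,dh$$
converges absolutely.

**(Q1) Gamma factors** [MO, §2, Theorem 3.7, Proposition 4.5]. For $\pi\in\Pi_n$ and $\tau$ tempered, $\gamma(\pi,\tau)$ is finite, nonzero and multiplicative in each variable. It equals $1$ if both representations are distinguished. If $\gamma(\pi,\omega)$ is independent of $\omega\in\mathcal D_1$, then the central character of $\pi$ is trivial on $F^\times$.

**(Q2) Classification** ([M1] for principal series, [M2] in general). A generic representation $\Delta_1\times\dots\times\Delta_k$ is distinguished if and only if the multiset of the $\Delta_i$ is stable under $*$ and each non-distinguished $\Delta\cong\Delta^*$ occurs in it an even number of times.

**(Q3) Exponents.** Let $\pi\in\Pi_n$ and $1\le i<n$. By the geometric lemma and Casselman's criterion, the exponents of the centre of $G_i$ on the normalized Jacquet module of type $(i,n-i)$ have real part $>-i/2$.

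The asymptotic expansion of Whittaker functions [LM1] then gives $\alpha<1/2$ with the following property. For $W\in\mathcal W(\pi,\psi)$, $k\in K_n$ and diagonal $t$ with $t_n=1$,
$$|W(tk)|\le C\,\delta_n(t)^{1/2}|\det t|^{-\alpha},$$
and $W(tk)=0$ unless all $|t_i/t_{i+1}|\le C$. Hence, for $0\le k\le n-1$ and $r=n-1-k$, the function
$$\phi_{k,W}(g)=W(g)\,|\det g|^{-k/2}\qquad(g\in G_r)$$
lies in $\mathcal C_r$. Define
$$\ell(W)=J\phi_{0,W}.$$
This form is $P$-invariant. It is nonzero because the Kirillov model contains the functions of compact support.

**(Q4) Functional equation** [JPSS, (2.6), (2.7)]. Let $n=2m+1$, $\pi\in\Pi_n$ and $W\in\mathcal W(\pi,\psi)$. Put $w=\mathrm{diag}(1_m,w_{m+1})$ and $W^\circ=w\tilde W\in\mathcal W(\pi^\vee,\psi^{-1})$. Let $Y$ be the group of matrices
$$\begin{pmatrix}1_m&&\\ *&1_m&\\&&1\end{pmatrix}.$$
The functions $y\mapsto W^\circ(gy)$, for $g\in G_m$, are all supported in one compact open subgroup $Y_0\subset Y(E)$. Put $W_1=\int_{Y_0}yW^\circ\,dy$. For tempered $\tau$ of $G_m$ and $W'\in\mathcal W(\tau,\psi^{-1})$,
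$$\int_{N_m(E)\backslash G_m}\phi_{m,W_1}\,\widetilde{W'}=\gamma(\pi,\tau)\int_{N_m(E)\backslash G_m}\phi_{m,W}\,W'.$$
Both zeta integrals converge near $s=1/2$, by (Q3). No sign appears, since $n-1$ is even.

**(Q5) Plancherel formula** [BP, Theorem 2]. There is a positive measure $\mu$ on $\mathcal D_r$ such that, for $K$ compact open and $f\in C_c^\infty(G_r/K)$,
$$\int_{H_r}f(h)\,dh=\int_{\mathcal D_r}\sum_{W}\ell(\tau(f)W)\,\overline{\ell(W)}\,d\mu(\tau).$$
Here $W$ runs over an orthonormal basis of $\mathcal W(\tau,\psi^{-1})^K$, and the integral converges absolutely. This is the cited theorem with the idempotent $e_K$ as second test function.

## 3. Local Fourier coefficients

### Definition

Let $V\subset\mathrm{GL}_n$ be a unipotent $F$-subgroup, equipped with a character $\chi$ of $V(E)$ trivial on $V(F)$. Put $[V]=V(F)\backslash V(E)$.

Let $\mathrm{ht}(g)$ be the largest absolute value of an entry of $\bar g^{-1}g$. This function is left $H_n$-invariant and right $K_n$-invariant. It is proper on $[V]$. Indeed, $v\mapsto\bar v^{-1}v$ is a homeomorphism from $[V]$ onto the closed set $\{y\in V(E):\bar yy=1\}$, with inverse $y\mapsto\exp(\frac12\log y)$.

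For a subgroup $\Gamma\subset H_n$, let $\mathcal A(\Gamma)$ be the space of functions on $\Gamma\backslash G_n$ that are right invariant under some compact open subgroup. Let $\mathcal A_c(\Gamma)$ be the subspace of functions whose support has bounded height. If $V(F)\subset\Gamma$ and $f\in\mathcal A_c(\Gamma)$, put
$$f^V(g)=f^{V,\chi}(g)=\int_{[V]}f(vg)\chi(v)^{-1}dv.$$

Suppose that $V(F),V'(F)\subset\Gamma$. Write $V\to_\Gamma V'$ if, for every compact open subgroup $K$, there are finitely many $c_i\in\mathbb C$ and $g_i\in G_n$ such that
$$f^{V'}(1)=\sum_i c_if^V(g_i)\qquad\text{for all }f\in\mathcal A_c(\Gamma)^K.\tag{3.1}$$
Applying this to right translates shows that the relation is transitive.

Suppose $1\to_\Gamma V$. For $f\in\mathcal A(\Gamma)$ put $f_T=f\cdot1_{\{\mathrm{ht}\le T\}}$. The functions $f_T$ are invariant under a common compact open subgroup. By (3.1), $f_T^V(g)$ is therefore independent of $T$ for large $T$. We **define** $f^V(g)$ to be this eventual value. The definition is linear in $f$ and does not refer to $\Gamma$. Identities of the form (3.1) remain true for these values.

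For a $\Gamma$-invariant form $\lambda$ on a smooth representation, put $\lambda^V(W)=f^V(1)$, where $f(g)=\lambda(gW)$. Then $\lambda^V(gW)=f^V(g)$, and $\lambda^V$ is $(V(E),\chi)$-equivariant.

If $h\in H_n$ normalizes $V$, put $\chi^h(v)=\chi(hvh^{-1})$. A change of variables gives
$$(\lambda\circ h)^{V,\chi^h}=c_V(h)\,\lambda^{V,\chi}\circ h,\tag{3.2}$$
where $c_V$ is a positive modulus character.

### Expansion

**Lemma 3.1.** *Let $V'=V\rtimes L$, where $L$ is a vector group. Let $\chi$ be a character of $V'$ as above, and assume $V'(F)\subset\Gamma$. Let $R\subset\Gamma$ be a closed subgroup that normalizes $V$ and $L$ and fixes $\chi|_V$. Suppose that $h\mapsto\chi^h|_L$ is an open map from $R$ to the dual of $[L]$, with image $O$.*

1. *We have $V\to_\Gamma V'$.*
2. *Suppose $1\to_\Gamma V$ and $f\in\mathcal A(\Gamma)$. The Fourier transform of $u\mapsto f^V(ug)$ on $[L]$, which is a distribution, coincides on $O$ with the locally constant function $\xi\mapsto f^{V',\,\chi|_V\cdot\xi}(g)$. It vanishes on $O$ if $f^{V',\chi}=0$.*

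*Proof.* First let $f\in\mathcal A_c(\Gamma)^K$. Then $\varphi(u)=f^V(u)$ lies in $C_c^\infty([L])$, and
$$\hat\varphi(\chi^h|_L)=f^{V',\chi^h}(1)=c_{V'}(h)f^{V',\chi}(h)\qquad(h\in R).$$
So $\hat\varphi$ is constant on the orbit $O_K$ of $\chi|_L$ under $R\cap K$, which is compact and open. Hence $f^{V'}(1)$ is the mean of $\hat\varphi$ over $O_K$. This mean is the integral of $\varphi$ against a fixed function in $C_c^\infty([L])$, which proves (1).

For (2), translate so that $g=1$, and apply the displayed formula to $f_T$. As $T\to\infty$, both $f_T^V$ and $f_T^{V'}$ stabilize on compact sets. ∎

We will use the following fact about $p$-adic vector spaces. If the Fourier transform of a locally constant function is supported in a subspace, then the function is invariant under the annihilator of that subspace.

### Exchange

The *composite* of the index pairs $(i,j)$ and $(j,l)$ is $(i,l)$. A *pattern* $\Sigma$ is a set of pairs of distinct indices that is closed under composition, together with a subset of *marked* pairs. We require that no marked pair is a composite of two elements of $\Sigma$.

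A pattern defines the unipotent group of matrices $1+\sum_{(i,j)\in\Sigma}u_{ij}E_{ij}$, also denoted $\Sigma$. Its character is $\chi(u)=\psi(\sum_{\text{marked}}u_{ij})$. Put $x_{i,j}(c)=1+cE_{ij}$.

**Lemma 3.2.** *Let $(i,l)\in\Sigma$ be marked, let $x=(j,l)\in\Sigma$ be unmarked, and let $y=(i,j)\notin\Sigma$. Put $C=\Sigma\setminus\{x\}$. Assume that:*

- *(a) $x$ is not a composite of two elements of $\Sigma$;*
- *(b) every composite of $y$ with an element of $C$, in either order, is an unmarked element of $C$.*

*Then $\Sigma'=C\cup\{y\}$ is a pattern with the same marked pairs. If $\Gamma$ contains $\Sigma(F)$ and $\Sigma'(F)$, then $\Sigma\to_\Gamma\Sigma'$ and*
$$f^{\Sigma'}(g)=\int_Ef^\Sigma(x_{i,j}(b)g)\,db.\tag{3.3}$$
*Formula (3.3) holds for $f\in\mathcal A_c(\Gamma)$, and for all $f\in\mathcal A(\Gamma)$ if $1\to_\Gamma\Sigma$.*

*Proof.* Write $x(a)=x_{j,l}(a)$ and $y(b)=x_{i,j}(b)$. By (a) and (b), $C$ and $\Sigma'$ are patterns, and $x(a)$ and $y(b)$ normalize $C$ and fix its character. Also
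$$y(b)x(a)=x_{i,l}(ab)\,x(a)\,y(b).$$
So for $f\in\mathcal A_c(\Gamma)$ and $b\in F$,
$$f^\Sigma(y(b)g)=\int_{E/F}f^C(x(a)g)\psi(-ab)\,da.$$
Fourier inversion gives $f^C(g)=\int_Ff^\Sigma(y(b)g)\,db$. Integrating over $y(E/F)$ gives (3.3).

Any left $(\Sigma(E),\chi)$-equivariant function $\Phi$ satisfies
$$\Phi(y(b)x(a))=\psi(ab)\,\Phi(y(b)).\tag{3.4}$$
If $\Phi$ is right $K$-invariant, it follows that $\Phi(y(b))$ vanishes for $b$ outside a compact set depending only on $K$. This proves $\Sigma\to_\Gamma\Sigma'$. The last assertion follows by truncation. ∎

## 4. Three analytic lemmas

Let $U_k\subset N_n$ be the group formed by the last $k$ columns, with character $\psi$.

**Lemma 4.1.** *For $0\le k\le n-1$ we have $1\to_PU_k$. For $\pi\in\Pi_n$,*
$$\ell^{U_k}(W)=c_k\,J\phi_{k,W},$$
*where $c_k>0$ depends only on the measures. In particular $\ell^{N_n}(W)=c_{n-1}W(1)$.*

*Proof.* We use induction on $k$; the case $k=0$ is the definition. Let $r=n-1-k\ge1$, and let $L$ be column $r+1$ of $N_n$. Lemma 3.1 with $R=H_r$ gives $U_k\to_PU_{k+1}$.

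Let $e_r=(0,\dots,0,1)$. For $u\in L(E)=E^r$ we have
$$\ell^{U_k}(uW)=c_k\int_{N_r(F)\backslash H_r}\phi_{k,W}(h)\,\psi(e_rhu)\,dh.$$
Integrate along the fibres of $h\mapsto e_rh$. Up to a positive constant, the Fourier transform in $u$ is the integrable function on $F^r\setminus\{0\}$ given by
$$e_rh\longmapsto\int_{N_{r-1}(F)\backslash H_{r-1}}\phi_{k,W}(h'h)\,|\det h'h|_F^{-1}\,dh'.$$
This function is locally constant, and its value at $e_r$ is $J\phi_{k+1,W}$. Now apply Lemma 3.1(2). ∎

**Lemma 4.2.** *Let $\phi\in\mathcal C_r$. Suppose that $\langle\phi,W\rangle:=\int_{N_r(E)\backslash G_r}\phi W$ vanishes for all $\tau\in\mathcal D_r$ and all $W\in\mathcal W(\tau,\psi^{-1})$. Then $J\phi=0$.*

*Proof.* Let $f\in C_c^\infty(G_r/K)$. By (Q5),
$$\int_{H_r}f(g^{-1}h)\,dh=\int_{\mathcal D_r}\sum_W\ell(g\,\tau(f)W)\,\overline{\ell(W)}\,d\mu(\tau).$$
Take the $(N_r,\psi^{-1})$-coefficient in $g$. By Lemma 4.1 this is a finite combination of values that does not depend on $\tau$, so it passes under the integral. With $\xi(g)=\int_{N_r(E)}f(ug)\psi(u)^{-1}du$ we obtain
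$$J\xi=c\int_{\mathcal D_r}\sum_W\langle\xi,W\rangle\,\overline{\ell(W)}\,d\mu(\tau).\tag{4.1}$$
Every $\xi\in\mathcal C_r^K$ with compact support modulo $N_r(E)$ arises in this way.

Let $b_K(\tau)$ be the norm of $\ell$ on the $K$-fixed vectors of $\tau$. Taking $f=e_K$ in (Q5) shows that $b_K\in L^2(\mu)$. We claim that there are $K'$, $C$ and $d$, independent of $\tau$, such that
$$|W(tk)|\le C\,b_{K'}(\tau)\,\|W\|\,\delta_r(t)^{1/2}\sigma(t)^d\tag{4.2}$$
for all $K$-fixed $W$.

The left side vanishes unless all $|t_i/t_{i+1}|$ are bounded in terms of $K$. Translate $W$ by one of finitely many elements and shrink $K$. We may then assume that $k=1$, that $|t_1|\le\dots\le|t_r|$, and that $K$ is a principal congruence subgroup with $\psi$ trivial on $K\cap N_r(E)$.

The Iwahori factorization now gives $W(t)=(e_KtW)(1)$. The uniform bound for tempered matrix coefficients [CHH] gives
$$\|e_KtW\|\le C\,\delta_r(t)^{1/2}\sigma(t)^d\,\|W\|.$$
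By Lemma 4.1, evaluation at $1$ on $K$-fixed vectors is a fixed finite combination of translates of $\ell$. So its norm is at most $Cb_{K'}(\tau)$ for a suitable $K'$. This proves (4.2).

Choose $K$ fixing $\phi$. Apply (4.1) to the restrictions $\xi_j$ of $\phi$ to an exhausting sequence of compact $K$-stable subsets of $N_r(E)\backslash G_r$. The left side tends to $J\phi$. By (4.2), the integrand on the right is bounded by $C'b_Kb_{K'}$, and by hypothesis it tends to $0$ pointwise. Dominated convergence finishes the proof. ∎

The next lemma is a relative version of the integrability of tempered matrix coefficients over the derived group of $N_r$; compare [LM2].

**Lemma 4.3.** *Let $M$ be a normal subgroup of $N_r$ generated by root groups, and let $\Omega\subset E/F$ be compact. Let $[M]_\Omega\subset[M]$ be the set where all superdiagonal entries lie in $\Omega$. Then for $\phi\in\mathcal C_r$,*
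$$\int_{[M]_\Omega}\int_{N_r(F)\backslash H_r}|\phi(hu)|\,dh\,du<\infty.$$

*Proof.* Write $N=N_r$, and put $f_0(utk)=\delta_r(t)^{1/2}$. Integrate first over the diagonal torus of $H_r$, and then over the open Bruhat cell. This gives
$$\int_{N(F)\backslash H_r}|\phi(hg)|\,dh\le C\int_{N(F)}f_0(w_rvg)\,dv,$$
uniformly in $g\in G_r$.

Enlarge $\Omega$ to a compact open subgroup containing the image of $\mathcal O$. Let $N_\Omega\subset N(E)$ be the open subgroup where all superdiagonal entries map into $\Omega$. The integral in the lemma is bounded by a multiple of the integral of $f_0(w_ru)$ over the closed subgroup $N(F)M(E)\cap N_\Omega$. Since $f_0$ is positive and right $N(\mathcal O)$-invariant, it suffices to prove that
$$\int_{N_\Omega}f_0(w_ru)\,du<\infty.\tag{4.3}$$

For $s>0$ the function $f_0(w_ru)^{1+s}$ is integrable on $N(E)$. Let $I_s(x)$, for $x\in E^{r-1}$, be its integral over the elements with superdiagonal $x$. By invariance under $N(\mathcal O)$ and under diagonal units, $I_s(x)$ depends only on the numbers $q^{j_i}=\max(1,|x_i|)$.

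Take the Fourier transform of $I_s$ with respect to a character of conductor $\mathcal O$. At a point $c\in(E^\times)^{r-1}$ it is a Jacquet integral. Define $\nu\in\mathbb Z^r$ by $\nu_r=0$ and $\nu_i-\nu_{i+1}=\mathrm{val}(c_i)$. Put $\rho_i=(r+1-2i)/2$, and let $S_\nu$ denote the Schur polynomial. The Casselman–Shalika formula [CS] shows that $\hat I_s(c)=0$ unless all $c_i\in\mathcal O$, and that in this case
$$\hat I_s(c)=\prod_{i<j}\bigl(1-q^{-1-s(j-i)}\bigr)\cdot q^{-s\langle\nu,\rho\rangle}\,S_\nu(q^{-s\rho_1},\dots,q^{-s\rho_r}).$$
Each monomial of $S_\nu$ is at most $q^{s\langle\nu,\rho\rangle}$ at this point. So Weyl's dimension formula gives
$$|\hat I_s(c)|\le C\prod_i(1+\mathrm{val}(c_i))^d,$$
with $C$ and $d$ independent of $s$.

By Parseval's formula, the integral of $I_s$ over the box $\{|x_i|\le q^{j_i}\}$ is then at most $C\prod(1+j_i)^d$. Since $I_s\ge0$, we get
$$I_s(x)\le C\prod_iq^{-j_i}(1+j_i)^d.$$
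The set of $x\in E$ with $|x|\le q^j$ and image in $\Omega$ has measure $O(q^{j/2})$. Hence $\int_{N_\Omega}f_0(w_ru)^{1+s}du$ is bounded independently of $s$. Fatou's lemma gives (4.3). ∎

## 5. Two chains of indices

In this section $n=2m+1$ with $m\ge1$. Split the indices into two chains:
$$a_l=n+1-l\quad(1\le l\le m+1),\qquad b_l=m+1-l\quad(1\le l\le m).$$
Put $z=a_{m+1}=m+1$. Let $P'\subset H_n$ be the group of matrices whose column $z$ is that of the identity.

For $0\le k\le m$, let $Z_k$ be the complement of $\{a_l,b_l:l\le k\}$ in $\{1,\dots,n\}$. For $1\le l\le m$ put
$$A_l=Z_l\times\{a_l\},\qquad B_l=Z_l\times\{b_l\}.$$
For $0\le k\le m$ define
$$\begin{aligned}
V_k&=\textstyle\bigcup_{l\le k}(A_l\cup B_l),\\
U_k&=\{(i,a_l):l\le k,\ i<a_l\},\\
M_k&=\{(i,b_l):l\le k,\ i<a_{k+1},\ i\notin\{b_1,\dots,b_l\}\},\\
D_k&=U_k\cup M_k,\\
U'&=\{(a_j,a_l):l<j\le m+1\}\cup\{(a_{j+1},b_l):1\le j,l\le m\}.
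\end{aligned}$$
In each of these we mark the pairs of the form $(a_{l+1},a_l)$ or $(b_{l+1},b_l)$.

For $k\le m-1$ put $V_k^+=V_k\cup B_{k+1}$ and $D_k^+=D_k\cup B_{k+1}$, marked by the same rule. In $V_{m-1}^+$ and $D_{m-1}^+$ we also mark $(z,b_m)$.

All of these are patterns. The group $U_k$ is the one in §4, and $D_k=U_k\rtimes M_k$ with $M_k\subset\mathrm{GL}_{n-1-k}$. The group $V_m$ is the unipotent radical of a parabolic subgroup of type $(1,2,\dots,2)$.

**Lemma 5.1.**

1. *We have $U_k\to_PD_k$, and $D_k\to_PD_k^+$ if $k<m$. Also $U_m\to_{P\cap P'}D_m$.*
2. *Sequences of exchanges as in Lemma 3.2, with $\Gamma=P\cap P'$, transform $U_m$ into $U'$, $D_k$ into $V_k$, and $D_k^+$ into $V_k^+$.*

*Proof.* (1) Add the columns $b_1,b_2,\dots$ one at a time. For column $b_l$, use Lemma 3.1 with $R$ the general linear group over $F$ on the indices $i<a_{k+1}$ other than $b_1,\dots,b_l$. This group lies in $P$, and it lies in $P\cap P'$ if $k=m$.

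(2) Each step replaces $x=(b_e,a_j)$ by $y=(a_{j+1},b_e)$, using the marked pair $(a_{j+1},a_j)$. No pair involved lies in row $n$ or in column $z$. So the $F$-points of all the groups lie in $P\cap P'$.

*From $U_m$ to $U'$.* Take $j=m,\dots,1$ in turn, and for each $j$ take $e=1,\dots,m$. At a given step, row $b_e$ of $C$ consists of the $(b_e,a_l)$ with $l<j$. Column $a_{j+1}$ consists of the $(a_l,a_{j+1})$ with $l>j+1$.

Condition (a) holds because $(a_l,a_j)$ is absent for $l<j$. The composites in (b) are $(a_{j+1},a_l)$ with $l<j$, and $(a_l,b_e)$ with $l>j+1$. All are present and unmarked.

*From $D_k$ to $V_k$.* Take $j=k,\dots,1$ in turn, and for each $j$ take $e=1,\dots,j$. At a given step, row $b_e$ of $C$ consists of the $(b_e,a_l)$ with $l<j$ and the $(b_e,b_l)$ with $l<e$. Column $a_{j+1}$ is empty if $j=k$, and equals $A_{j+1}$ otherwise.

Condition (a) holds because $(a_l,a_j)$ is absent for $l<j$, and $(b_l,a_j)$ has already been removed for $l<e$. The composites in (b) are
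$$(a_{j+1},a_l)\ \ (l<j),\qquad(a_{j+1},b_l)\ \ (l<e),\qquad(i,b_e)\ \ (i\in Z_{j+1},\text{ if }j<k).$$
All are present and unmarked. At the end, column $a_j$ is $A_j$ and column $b_e$ is $B_e$.

Adding $B_{k+1}$ changes none of the rows and columns just examined. So the same steps transform $D_k^+$ into $V_k^+$. ∎

In particular, for $\pi\in\Pi_n$ the coefficients of $\ell$ along all these groups are defined. The next proposition will exclude degenerate Fourier coefficients.

**Proposition 5.2.** *Let $\pi\in\Pi_n$ and $W\in\mathcal W(\pi,\psi)$. As $s\to\infty$ in $E/F$:*

1. *$\ell^{V_k^+}(x_{z,a_{k+1}}(s)W)\to0$ for $0\le k\le m-1$;*
2. *$\ell^{V_k}(x_{z,b_{k+1}}(s)W)\to0$ for $0\le k\le m-2$.*

*Proof.* Let $v(s)$ denote the root element in the statement.

*Reduction to $D_k^+$ and $D_k$.* Consider one of the exchanges $\Sigma\to\Sigma'$ above. The composites of the root of $v$ with elements of $\Sigma\cup\Sigma'$ have the form $(z,a_l)$ or $(z,b_l)$ with $l\le k<m$. These pairs are present and unmarked throughout.

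So $v(s)$ normalizes $\Sigma$, fixes $\chi$, and commutes with $y(b)$ modulo $\ker\chi$. By (3.3),
$$\ell^{\Sigma'}(v(s)W)=\int_E\ell^\Sigma(v(s)y(b)W)\,db.$$
Apply (3.4) to $\Phi(g)=\ell^\Sigma(v(s)gW)$. It shows that the support in $b$ lies in a compact set independent of $s$. Thus the left side is a finite linear combination of functions $s\mapsto\ell^\Sigma(v(s)W_i)$. It therefore suffices to prove the proposition with $D_k^+$ and $D_k$ in place of $V_k^+$ and $V_k$.

*An absolutely convergent formula.* Let $r=n-1-k$. Put $M=M_k\cup B_{k+1}$ and $j=k+1$ in case (1). Put $M=M_k$ and $j=k$ in case (2). Reorder the indices of $G_r$ as
$$a_{m+1},\dots,a_{k+2},\ b_m,\dots,b_1.$$
Then $M$ becomes the group of the last $j$ columns of $N_r$, and its marked pairs are its superdiagonal ones. The reordering is conjugation by an element of $H_r$, so Lemma 4.3 applies to $M$.

Let $T'$ be the $F$-points of the diagonal torus on the indices $b_1,\dots,b_j$. It commutes with $v(s)$. Choose a compact open subgroup $T_0\subset T'$ fixing $W$. Let $\kappa(u)$ be the mean of $\chi(tut^{-1})^{-1}$ over $t\in T_0$. The torus $T'$ scales the $j$ marked coordinates independently. So $\kappa$ is bounded and supported in some $[M]_\Omega$.

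We claim that for every $T_0$-fixed vector $W'$,
$$\ell^{U_kM}(W')=c_k\int_{[M]}\kappa(u)\int_{N_r(F)\backslash H_r}\phi_{k,W'}(hu)\,dh\,du.\tag{5.1}$$
Put $\Psi(g)=c_k\int\phi_{k,W'}(hg)\,dh$, a function on $H_r\backslash G_r$. By Lemma 4.1, $\Psi(g)=|\det g|^{-k/2}\ell^{U_k}(gW')$. Applying Lemma 3.1(2) column by column, on $G_n$ and on $G_r$, gives $\ell^{U_kM}(W')=\Psi^M(1)$.

Each truncation $\Psi_T$ is invariant under conjugation by $T_0$. So $\Psi_T^M(1)=\int_{[M]}\kappa\,\Psi_T$. Lemma 4.3 and dominated convergence now give (5.1). We apply (5.1) to $W'=v(s)W$; note that $\kappa$ does not depend on $s$.

*Case (1).* Since $a_{k+1}=r+1$, we have, in the original indexing,
$$\phi_{k,v(s)W}(g)=\psi(s\,g_{r,z})\,\phi_{k,W}(g).$$
Also $(hu)_{r,z}=h_{r,z}$ for $u\in M(E)$. By (5.1) and Lemma 4.3,
$$\ell^{D_k^+}(v(s)W)=\int_{N_r(F)\backslash H_r}\Theta(h)\,\psi(s\,h_{r,z})\,dh,$$
where $\Theta$ is integrable and independent of $s$. The map $h\mapsto h_{r,z}$ is a submersion, so it pushes $\Theta\,dh$ forward to an $L^1$ density on $F$. The Riemann–Lebesgue lemma gives the result.

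*Case (2).* In the new ordering, the root of $v$ is the top entry of the next column. It is not superdiagonal, because $k\le m-2$. Together with $M$ it generates a normal subgroup of $N_r$. By (5.1) and Lemma 4.3 for this larger group, the function $s\mapsto\ell^{D_k}(v(s)W)$ is integrable on $E/F$. It is also invariant under an open subgroup, so it tends to $0$. ∎

## 6. Proof of Theorem A

Necessity is (Q1). Assume that $\gamma(\pi,\tau)=1$ for all $\tau\in\mathcal D_m$.

**Step 0: reductions.** Suppose $n=2m$. By (Q1), the representation $\pi\times\mathbf 1\in\Pi_{2m+1}$ satisfies the same hypothesis. By (Q2), it is distinguished only if $\pi$ is. So we may assume $n=2m+1$.

Taking $\tau=\omega\times\mathbf 1\times\dots\times\mathbf 1$ shows that $\gamma(\pi,\omega)$ is independent of $\omega\in\mathcal D_1$. By (Q1), the central character of $\pi$ is trivial on $F^\times$. Hence $\ell$ is invariant under the maximal parabolic subgroup $Q=F^\times P$ of $H_n$.

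For $g\in\mathrm{GL}_2(F)$, let $\iota(g)\in H_n$ have the block $g$ on each ordered pair of indices $(a_l,b_l)$, $l\le m$, and the entry $1$ at $(z,z)$. Then $\iota(g)\in P'$. Moreover $\iota(g)$ normalizes every $V_k$, and it fixes the character of $V_k$ when $k<m$. Put
$$h_0=\iota\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\ell_0=\ell\circ h_0,\qquad\lambda=\ell-\ell_0.$$
Since $h_0\notin Q$ and $Q$ is a maximal subgroup of $H_n$, **it suffices to prove that $\lambda=0$.**

Let $S\subset H_n$ be the group of matrices whose rows $a_1$ and $b_1$ are those of the identity. It lies in $P$ and is normalized by $h_0$. So $\lambda$ is $S$-invariant.

For $k<m$, the element $h_0$ normalizes $V_k$ and $V_k^+$ and fixes their characters. It commutes with $x_{z,b_{k+1}}(s)$, and
$$h_0\,x_{z,a_{k+1}}(s)\,h_0^{-1}=x_{z,b_{k+1}}(-s)\,x_{z,a_{k+1}}(s).$$
By (3.2), Proposition 5.2 therefore holds for $\ell_0$, and hence for $\lambda$.

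We also record the following implication, for $0\le k<m$:
$$\lambda^{V_k^+}=0\ \Longrightarrow\ \lambda^{V_k}\text{ is }B_{k+1}(E)\text{-invariant}.\tag{6.1}$$
It follows from Lemma 3.1 with $\Gamma=S$, $L=B_{k+1}$, and $R$ the general linear group over $F$ on the indices $Z_{k+1}$. This group is transitive on the nontrivial characters of $[L]$.

**Step 1: using the gamma factors.** Let $\ell^\vee$ be the form $\ell$ for $\mathcal W(\pi^\vee,\psi^{-1})$. We take its coefficients with respect to $\psi^{-1}$. In the notation of (Q4), put
$$\ell'(W)=\ell^\vee(W^\circ),\qquad\theta(g)=w\,{}^tg^{-1}w.$$
Then $(gW)^\circ=\theta(g)W^\circ$. The involution $\theta$ preserves the height. It interchanges $P$ with $P'$, and $(U_m,\chi)$ with $(U',\chi^{-1})$. So $\ell'$ is $P'$-invariant. Lemmas 4.1 and 5.1 give $1\to_PU'$. Hence $1\to_{P'}U_m$, and
$$\ell'^{\,U_m}(W)=(\ell^\vee)^{U'}(W^\circ).$$

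The roots inserted in passing from $U_m$ to $U'$ are exactly those of the abelian group $Y$. So (3.3) and Lemma 4.1 give
$$(\ell^\vee)^{U'}(W^\circ)=\int_{Y(E)}(\ell^\vee)^{U_m}(yW^\circ)\,dy=c_m\,J\phi_{m,W_1}.$$

By (Q4) and the hypothesis, the function $\phi_{m,W}-\widetilde{\phi_{m,W_1}}\in\mathcal C_m$ satisfies the assumption of Lemma 4.2. Since $J\tilde\phi=J\phi$, we get $J\phi_{m,W}=J\phi_{m,W_1}$. Therefore
$$\ell^{U_m}=\ell'^{\,U_m}.$$
Both $\ell$ and $\ell'$ are invariant under $P\cap P'$, and $U_m\to_{P\cap P'}V_m$ by Lemma 5.1. Hence
$$\ell^{V_m}=\ell'^{\,V_m}.\tag{6.2}$$

**Step 2: using the $\mathrm{GL}_2$-symmetry.** For a column vector $\beta\in F^2$, let $\chi_\beta$ be the character of $V_m$ that agrees with $\chi$ on $V_{m-1}$ and equals
$$\psi(\beta_1u_{z,a_m}+\beta_2u_{z,b_m})$$
on $L=A_mB_m$. The character in (6.2) is $\chi_{(1,0)}$, and $\chi_\beta^{\iota(g)}=\chi_{g^{-1}\beta}$.

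If $g$ is lower triangular, then $\iota(g)\in Q\cap P'$ fixes both $\ell$ and $\ell'$. So (6.2) and (3.2) give
$$\ell^{V_m,\chi_\beta}=\ell'^{\,V_m,\chi_\beta}\qquad(\beta_1\ne0).$$
The element $h_0$ also fixes $\ell'$. Applying (3.2) with $h_0$ gives the same equality for $\ell_0$ when $\beta_1+\beta_2\ne0$. Thus
$$\ell^{V_m,\chi_\beta}=\ell_0^{V_m,\chi_\beta}\qquad\text{if }\beta_1(\beta_1+\beta_2)\ne0.\tag{6.3}$$

**Step 3: $\lambda^{V_{m-1}}=0$.** Apply Lemma 3.1(2) to $\ell$, with $\Gamma=Q$, in two ways:

- to $V_{m-1}\rtimes L$, with $R$ the image under $\iota$ of the lower triangular group;
- to $V_{m-1}^+\rtimes A_m$, with the character $\chi_{(1,1)}$ and $R=\iota(\mathrm{diag}(F^\times,1))$.

In both cases the Fourier transform is given on the set $\beta_1\neq0$ by $\ell^{V_m,\chi_\beta}(W)$; in the second case $\beta_2=1$. Conjugating by $h_0$ gives the same statements for $\ell_0$ on the set $\beta_1+\beta_2\ne0$. With (6.3), we obtain the following for every $W$:

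- (i) the Fourier transform of $u\mapsto\lambda^{V_{m-1}}(uW)$ on $[L]$ is supported where $\beta_1(\beta_1+\beta_2)=0$;
- (ii) the Fourier transform of $s\mapsto\lambda^{V_{m-1}^+}(x_{z,a_m}(s)W)$ is supported in $\{0,-1\}$.

The function in (ii) therefore has the form $c+c'\psi(-s)$. It tends to $0$ at infinity by Proposition 5.2(1), so it is zero. Hence $\lambda^{V_{m-1}^+}=0$.

By (6.1), the Fourier transform in (i) is also supported where $\beta_2=0$. It is then supported at the origin, so $\lambda^{V_{m-1}}$ is $L(E)$-invariant.

The other $2m-2$ roots in row $z$ lie in $V_{m-1}$ and are unmarked. So $\lambda^{V_{m-1}}$ is invariant under all the root groups in row $z$. It therefore factors through a Jacquet module of type $(1,n-1)$.

For $c\in F^\times$, let $t(c)\in S$ be the diagonal matrix with $c$ in position $z$ and $1$ elsewhere. A change of variables gives
$$\lambda^{V_{m-1}}(t(c)W)=|c|_F^{2m-2}\,\lambda^{V_{m-1}}(W)=|c|^{m-1}\,\lambda^{V_{m-1}}(W).$$
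By (Q3), the eigenvalues of $t(c)$ on the unnormalized Jacquet module have absolute value $|c|^{m+e}$ with $e>-1/2$. Since $m+e\ne m-1$, we conclude that $\lambda^{V_{m-1}}=0$.

**Step 4: descent.** Let $0\le k\le m-2$, and suppose that $\lambda^{V_{k+1}}=0$. Apply Lemma 3.1 to $V_{k+1}=V_k^+\rtimes A_{k+1}$, with $\Gamma=S$. Take for $R$ the group of invertible $F$-matrices on the indices $Z_{k+1}$ whose row $b_{k+2}$ is that of the identity. This group fixes the character of $V_k^+$.

The characters of $[A_{k+1}]$ are the row vectors in $F^{Z_{k+1}}$. The $R$-orbit of the basis vector $e_{a_{k+2}}$ is the complement of the line $Fe_{b_{k+2}}$. So the Fourier transform of $u\mapsto\lambda^{V_k^+}(uW)$ is supported on this line.

Since $z\ne b_{k+2}$, the form $\lambda^{V_k^+}$ is invariant under $x_{z,a_{k+1}}(E)$. By Proposition 5.2(1), it is zero. By (6.1), $\lambda^{V_k}$ is then invariant under $x_{z,b_{k+1}}(E)$. By Proposition 5.2(2), it is zero too.

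By induction, $\lambda=\lambda^{V_0}=0$. So $\ell$ is a nonzero $H_n$-invariant form, and $\pi$ is distinguished. ∎

## 7. Proofs of Theorem B and Corollary C

We use the following facts from [MO, Proposition 2.8, Lemmas 3.1 and 3.4, Theorem 3.6].

- A supercuspidal $\rho\cong\rho^*$ has a distinguished twist by a character. If $\rho$ is distinguished, then $\mathrm{St}_2(\rho)$ is not.
- If $\pi\cong\pi^*$ and $\tau\cong\tau^*$, then $\gamma(s,\pi\times\tau,\psi)\,\gamma(1-s,\pi\times\tau,\psi)=1$. If both are also tempered, then $\gamma(\pi,\tau)=\epsilon(\frac12,\pi\times\tau,\psi)$.
- A pair $\Delta,\Delta^*$ contributes $1$ to the root number against any $\pi\cong\pi^*$.
- The root number of two distinguished representations is $1$.

*Proof of Theorem B.* Let $m=\lfloor n/2\rfloor$. We first check that $G_m$ has a distinguished supercuspidal representation.

Choose an extension $F'=F(\beta)$ of degree $m$ that does not contain $E$. One can take it unramified if $E/F$ is ramified, and totally ramified otherwise. Put $E'=EF'$. On a fixed small open subgroup of $E'^\times$, consider the character
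$$\exp x\longmapsto\psi\bigl(\mathrm{tr}_{E'/E}(p^{-j}\beta x)\bigr).$$
It is trivial on the elements lying in $F'$, so it extends to a character $\vartheta$ of $E'^\times/F'^\times$.

The $m$ conjugates of $\beta$ over $E$ are distinct. So for large $j$, the restriction of $\mathrm{Ind}_{W_{E'}}^{W_E}\vartheta$ to the Weil group of the Galois closure of $E'/E$ is a sum of $m$ distinct characters, which $W_E$ permutes transitively. The induced representation is therefore irreducible. It is conjugate self-dual, because $\vartheta$ is. The local Langlands correspondence and a twist now give a distinguished supercuspidal $\rho$ of $G_m$.

Let $\pi=\mathrm{St}_2(\rho)$ if $n=2m$, and $\pi=\mathrm{St}_2(\rho)\times\mathbf 1$ if $n=2m+1$. Then $\pi\cong\pi^*$ is tempered, and its central character is trivial on $F^\times$. By (Q2), it is not distinguished.

Let $\tau\in\mathcal D_r$ with $r<m$. Then $\gamma(s,\rho\times\tau,\psi)$ has no zeros or poles. By multiplicativity and (Q1),
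$$\gamma(\pi,\tau)=\gamma(1,\rho\times\tau,\psi)\,\gamma(0,\rho\times\tau,\psi)=1.\qquad∎$$

*Proof of Corollary C.* Necessity is the last fact quoted above.

For sufficiency, note that the factors of $\pi$ with nonzero exponent occur in pairs $\Delta,\Delta^*$. Replace each such factor $\Delta$ by $|\det|^{-e(\Delta)}\Delta$. This gives a tempered $\pi_0\cong\pi_0^*$ of $G_n$. It has the same root numbers as $\pi$ against distinguished representations. By (Q2), it is distinguished if and only if $\pi$ is.

By (Q2), each $\tau\in\mathcal D_{\lfloor n/2\rfloor}$ is a product of pairs $\Delta\times\Delta^*$ and of distinguished square-integrable representations of rank at most $n/2$. Hence
$$\gamma(\pi_0,\tau)=\epsilon(\tfrac12,\pi_0\times\tau,\psi)=1.$$
Theorem A shows that $\pi_0$ is distinguished, and so $\pi$ is distinguished. ∎
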